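\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\H}{{\mathfrak H}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\bs}{\backslash}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{{\mathcal E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The remainder in the sum formula for geodesic periods]{A sharp uniform remainder in the sum formula for geodesic periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a closed geodesic of length $\ell$ on a compact hyperbolic surface. The squared periods along $C$ of the eigenforms of frequency at most $T$ add up to $\ell T/\pi$, plus a constant, plus a remainder. We show that the remainder is at most $(1+o(1))\ell/\log(DT^2)$ for almost all $T$, where $D$ measures the shortest ortholength of $C$. Its root mean square obeys the same bound divided by $\sqrt3$. These estimates are uniform over all surfaces and all geodesics without nearly asymptotic lifts, and in that generality both constants are optimal. The extremal surfaces are built from the modular group. They show that the logarithmic remainder admits no uniform improvement, even in genus $2$ or for surfaces with injectivity radius bounded below.
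\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a torsion-free cocompact lattice in $\PSL_2(\R)$, acting on the hyperbolic plane $\H$ with quotient $X$. Choose an orthonormal basis $\{\phi_n\}$ of eigenforms of the Laplacian $\Delta$, with eigenvalues $\lambda_n=\frac14+r_n^2$. Let $C$ be a primitive closed geodesic of length $\ell$, parametrized by arc length $s$, and let $\chi(s)=e^{i\nu s}$ be a character of $C$. This paper concerns the sum
\[ N(T)=\sum_{\lambda_n\le \frac14+T^2}|P_\chi(\phi_n)|^2,
\qquad P_\chi(\phi)=\int_C\phi\,\chi\,ds. \]
Martin, McKee and Wambach \cite[Theorems 2 and 3]{MMW} used a relative trace formula to prove that
\begin{equation}\label{old}
N(T)\sim\frac\ell\pi T .
\end{equation}

Asymptotics of this kind go back to Hejhal \cite{Hej} and Good \cite{Good}, and Zelditch \cite{Zel} obtained the error term $O(1)$ in a general Riemannian setting. Sogge, Xi and Zhang \cite{SXZ} showed that an individual term of the sum is $O(1/\log T)$. Canzani and Galkowski \cite{CG} gained a logarithm in the comparison of such sums with their smoothings, and Wyman and Xi \cite{WX} isolated the constant term that appears in codimension one. For a fixed surface these methods lead to
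\begin{equation}\label{art}
N(T)=\frac\ell\pi T+\text{const}+O\Big(\frac1{\log T}\Big),
\end{equation}
with an unspecified implied constant. This is the analogue of B\'erard's remainder in Weyl's law \cite{Ber}. Since the individual terms are conjectured to be $O(T^{-1+o(1)})$ \cite{Rez}, one might expect \eqref{art} to be far from the truth. We will see that it is the truth for estimates that are uniform in the surface, and we will find the best constant for almost all $T$ and in mean square.

\medskip
The answer involves the ortholength spectrum. Conjugate $\Gamma$ so that $\tilde C=i\R^+$ is a lift of $C$, with stabilizer $\Gamma_0$. Sums over $\gamma$ will always run over the nontrivial double cosets in $\Gamma_0\bs\Gamma/\Gamma_0$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, let $\ell_\gamma$ be the distance from $\tilde C$ to $\gamma\tilde C$, and put
\[ \delta(\gamma)=2|ad+bc|,\qquad c_\gamma=\cos(\nu\log|a/d|). \]
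By \cite[Section 2]{MMW}, $\delta(\gamma)\ne2$ and $2\cosh\ell_\gamma=\max(2,\delta(\gamma))$. The $\gamma$ with $\delta(\gamma)<2$ are called \emph{exceptional} and come from the self-intersections of $C$. Set
\[ D=\min_\gamma 2\cosh\ell_\gamma,\qquad
c_\chi=\sum_{\delta(\gamma)<2}\frac{2c_\gamma}{\sqrt{4-\delta(\gamma)^2}},\qquad
R(T)=N(T)-\frac\ell\pi T-c_\chi . \]
Our upper bounds depend on $X$, $C$ and $\chi$ only through $\ell$, $D$ and a number $\epsilon>0$ such that
\begin{equation}\label{hyp}
|\nu|\le1/\epsilon\qquad\text{and}\qquad|\delta(\gamma)-2|\ge\epsilon\ \text{ for all }\gamma .
\end{equation}
Every triple $(X,C,\chi)$ satisfies \eqref{hyp} for some $\epsilon$. When $\chi$ is trivial, the collar lemma shows that one $\epsilon$ serves for all simple geodesics of bounded length on all surfaces.

If the geometric side of the trace formula is estimated by absolute values, as in B\'erard's method, one can handle ortholengths up to about $\log(DT)$. With the best test functions this gives
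\begin{equation}\label{intro1}
|R(T)|\le(1+o(1))\frac{\ell}{\log(DT)}.
\end{equation}
Our main result, Theorem \ref{main} below, reaches ortholengths up to about $\log(DT^2)$. It gives
\begin{equation}\label{intro2}
|R(t)|\le(1+o(1))\frac{\ell}{\log(DT^2)}
\end{equation}
for all $t\in[T,2T]$ outside a set of measure $o(T)$, and
\begin{equation}\label{intro3}
\frac1T\int_T^{2T}R(t)^2\,dt\le\Big(\frac13+o(1)\Big)\frac{\ell^2}{\log^2(DT^2)} .
\end{equation}
All three bounds are uniform, subject to \eqref{hyp} and $T\ge(\log D)^{12}$. There are also versions in short intervals.

In Section \ref{sharpsec} we show that neither the constant $1$ in \eqref{intro2} nor the constant $\frac13$ in \eqref{intro3} can be lowered (Theorem \ref{sharp}). In the examples $D$ can be of the size of any fixed power of $T$ above the first. One may take them to have genus $2$, or to have $\ell\sim1$ and injectivity radius bounded below. So even $R(T)=o(\ell/\log T)$ fails as a uniform statement in either class.

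\medskip
The proofs rest on two observations. First, the geometric terms for the trivial character are positive. A majorant principle therefore bounds their oscillation at frequency $T$ by their oscillation at lower frequencies, where we can apply the trace formula a second time. Second, the cusp of a one-cusped cover of the modular surface can be opened into a geodesic, and the modular Eisenstein series then yields quasimodes that carry almost the whole sum $N(2T)-N(T)$.

Several ingredients are borrowed. We use Beurling--Selberg functions in the way that Goldston and Gonek \cite{GG} and Carneiro, Chandee and Milinovich \cite{CCM} used them for the zeros of $\zeta$. Sarnak \cite{Sar} doubled the accessible range for the number variance of the modular surface, by means of the Kuznetsov formula. Mean square bounds for the ortholength count on a fixed surface are due to Lekkas and Petridis \cite{LP}. That Eisenstein series arise from eigenforms on degenerating surfaces is well known at fixed frequency \cite{Wol,Ji}, and our quasimodes are close relatives of the truncated Eisenstein series in \cite{CdV}. The comparison of metrics follows an idea of Brooks \cite{Bro}.

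Two questions remain open. We do not remove the exceptional set in \eqref{intro2}; for every $T$ we prove only \eqref{intro1}, which is weaker by a factor of at most $2$. Also, our extremal surfaces vary with $T$. For a single fixed surface we neither improve the order $1/\log T$ nor show that it is attained.

\section{The relative trace formula}

\subsection{The setup}
Until Section \ref{sharpsec} we assume \eqref{hyp}, and implied constants depend only on $\epsilon$ and on the order of any derivative being estimated. Write $p_n=|P_\chi(\phi_n)|^2$ and $t_n=|\re r_n|$. Thus $t_n=0$ for $\lambda_n\le\frac14$, and $N(T)=\sum_{t_n\le T}p_n$.

Let $g\in C_c^\infty(\R)$ be real and even, and let $h(r)=\int g(t)e^{irt}dt$. The point-pair invariant with Selberg transform $h$ is
\[ -\frac1{\pi\sqrt2}\int_0^\infty g'(t)\,(\cosh t-\cosh d(z,w))_+^{-1/2}\,dt \]
(see \cite[Chapter 1]{Iwa}). We integrate the associated automorphic kernel over $C\times C$ against $\chi\otimes\bar\chi$ and group the terms by double cosets, as in \cite[Sections 2 and 5]{MMW}. Put $A=|ad|$ and $B=|bc|$. A direct computation gives
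\[ \cosh d(\gamma\cdot ie^{s},ie^{s'})=A\cosh\sigma+B\cosh\sigma', \]
where $\sigma=s-s'+\log|a/d|$ and $\sigma'=s+s'+\log|c/b|$. Taking real parts, we obtain
\begin{equation}\label{rtf0}
\sum_nh(r_n)p_n=-2\int_0^\infty g'(t)W(t)\,dt,\qquad W=W_\Id+\sum_\gamma c_\gamma W_\gamma,
\end{equation}
with
\begin{align*}
W_\Id(t)&=\frac{\ell}{2\pi\sqrt2}\int_\R(\cosh t-\cosh\sigma)_+^{-1/2}\cos(\nu\sigma)\,d\sigma,\\
W_\gamma(t)&=\frac1{4\pi\sqrt2}\iint_{\R^2}(\cosh t-A\cosh\sigma-B\cosh\sigma')_+^{-1/2}\cos(\nu\sigma)\,d\sigma\,d\sigma'.
\end{align*}
We will express both integrals through the function
\[ f_\nu(z)=\frac{\cos(2\nu\arsinh\sqrt z)}{\sqrt{1+z}} . \]
It is smooth on $[0,\infty)$, with $f_\nu^{(j)}(z)\ll(1+z)^{-1/2-j}$. Hence, for $|u|\le1$ and $x\ge0$,
\begin{equation}\label{fbound}
\partial_x^j\,[f_\nu(xu^2)]\ll(1+x)^{-j}(1+xu^2)^{-1/2}.
\end{equation}

\subsection{The main term}
The substitution $\sinh\frac\sigma2=u\sinh\frac t2$ gives
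\[ W_\Id(t)=\frac\ell{2\pi}\int_{-1}^1\frac{f_\nu(u^2\sinh^2\frac t2)}{\sqrt{1-u^2}}\,du . \]
From this and \eqref{fbound} we read off
\begin{equation}\label{Wid}
W_\Id(0)=\frac\ell2,\qquad W_\Id'(0)=0,\qquad W_\Id^{(j)}(t)\ll\ell(1+t)e^{-t/2}.
\end{equation}

\subsection{The regular terms}

\begin{lem}\label{regular}
The function $W_\gamma$ is continuous and vanishes on $[0,\ell_\gamma]$. If $\gamma$ is exceptional, it is smooth on $[0,\infty)$, with
\[ W_\gamma'(0)=\frac2{\sqrt{4-\delta(\gamma)^2}},\qquad W_\gamma^{(j)}(t)\ll e^{t/2}. \]
Otherwise, for $s>0$,
\[ W_\gamma'(\ell_\gamma+s)=\frac1{\sqrt{2s\sinh\ell_\gamma}}+E_\gamma(s), \]
where $E_\gamma(0+)=0$ and $|E_\gamma(s)|+|E_\gamma'(s)|\ll(1+s^{-1/2})e^{(s-\ell_\gamma)/2}$.
\end{lem}

\begin{proof}
Write $\delta=\delta(\gamma)$. The numbers $A,B$ are $(\delta+2)/4$ and $|\delta-2|/4$ in some order. So $A+B=\cosh\ell_\gamma$, and $A\asymp B\asymp e^{\ell_\gamma}$ by \eqref{hyp}. For $t>\ell_\gamma$ put $\tau=\cosh t-\cosh\ell_\gamma$, and substitute $\sinh\frac\sigma2=u\sqrt{\tau/2A}$ and $\sinh\frac{\sigma'}2=v\sqrt{\tau/2B}$. This yields\[ W_\gamma(t)=\sqrt{\frac{\tau}{2AB}}\,F(t),\qquad
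F(t)=\frac1{2\pi}\iint_{u^2+v^2<1}\frac{f_\nu(\frac{\tau u^2}{2A})\,f_0(\frac{\tau v^2}{2B})}{\sqrt{1-u^2-v^2}}\,du\,dv . \]
We have $F(\ell_\gamma)=1$. Each $t$-derivative of $\tau/2A$ is $\ll e^{t-\ell_\gamma}\ll1+\tau/2A$, and likewise for $B$. So $F^{(j)}\ll1$ by \eqref{fbound}.

For exceptional $\gamma$ the factor in front of $F$ is $4\sinh(t/2)/\sqrt{4-\delta^2}$, which settles this case. Otherwise $\ell_\gamma\gg1$, and $W_\gamma(\ell_\gamma+s)=\sqrt s\,b(s)$ with
\[ b(s)=\frac{\sqrt2}{\sinh\ell_\gamma}\Big(\sinh(\ell_\gamma+\tfrac s2)\,\frac{\sinh(s/2)}{s/2}\Big)^{1/2}F(\ell_\gamma+s). \]
Here $b(0)=\sqrt{2/\sinh\ell_\gamma}$ and $b^{(j)}(s)\ll(1+s)^{-1/2}e^{(s-\ell_\gamma)/2}$. The claim follows with $E_\gamma(s)=(b(s)-b(0))/(2\sqrt s)+\sqrt s\,b'(s)$.
\end{proof}

We remark that a factor $2$ is dropped in the change of variables in \cite[Section 2.3]{MMW}. This is why the coefficient in \cite[Proposition 3]{MMW} is half of our $c_\chi$ for trivial $\chi$.

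\subsection{Counting the geometric terms}

\begin{lem}\label{count}
For $L\ge0$, the number of $\gamma$ with $\ell_\gamma\le L$ is $O(\ell e^L/\sqrt D)$.
\end{lem}

\begin{proof}
The $\gamma$ correspond to the $\Gamma_0$-orbits of lifts $C'\neq\tilde C$ of $C$, and $\Gamma_0$ acts freely on these lifts. Let $2w=\min\ell_\gamma$, so that $e^w\asymp\sqrt D$. We attach an open unit ball to each $C'$, equivariantly for $\Gamma_0$.

If $w\ge1$, center the ball on the common perpendicular of $\tilde C$ and $C'$, at distance $w-1$ from $C'$. These balls are disjoint, because the $w$-neighborhoods of the lifts are disjoint. If $w<1$, center it at the point of $C'$ closest to $\tilde C$. These balls have bounded overlap. Indeed, the geodesics meeting a closed unit ball form a compact set, and the invariant $\delta$ of a pair of geodesics is continuous and equals $2$ on the diagonal. So by \eqref{hyp} only $O(1)$ lifts meet a unit ball.

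In both cases the balls with $\ell_\gamma\le L$ lie within distance $L-w+2$ of $\tilde C$. Modulo $\Gamma_0$, this region has area $O(\ell e^{L-w})$.
\end{proof}

For $L\ge1$ put
\[ M=M(L)=\ell\,(1+e^{L/2}D^{-1/2}). \]
Lemma \ref{count} implies
\begin{equation}\label{sums}
\sum_{\ell_\gamma\le L}e^{-\ell_\gamma/2}\ll M,\qquad\sum_{\ell_\gamma\le L}e^{L/2-\ell_\gamma}\ll LM .
\end{equation}
Integrating by parts in \eqref{rtf0}, we arrive at the following.

\begin{prop}\label{rtfprop}
(Relative trace formula) For $g$ and $h$ as above,
\begin{equation}\label{rtf}
\sum_nh(r_n)p_n=\ell g(0)+2\int_0^\infty g(t)W'(t)\,dt .
\end{equation}
Moreover $\int_0^L|W'(t)|\,dt\ll LM$ for $L\ge1$.
\end{prop}

\begin{cor}\label{local}
For $T\ge0$ and $L\ge1$,
\[ \sum_{|t_n-T|\le1}p_n\ll\ell,\qquad\sum_{\lambda_n<1/4}e^{|r_n|L}p_n\ll LM . \]
\end{cor}

\begin{proof}
Fix an even $g_0\ge0$ in $C_c^\infty(-1,1)$, of integral $1$, whose transform $h_0$ is nonnegative on $\R$. Then $h_0\ge\frac12$ on $[-1,1]$ and $h_0\ge1$ on $i\R$. The choice $g=g_0$ shows that $\sum_{\lambda_n<1/4}p_n\ll\ell$. The choice $g(t)=g_0(t)\cos Tt$ then gives the first bound. For the second, take $g(t)=g_0(t-L)+g_0(t+L)$, so that $h(r)=2h_0(r)\cos rL$. The terms with $r_n$ real contribute $O(\ell)$ by the first bound.
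\end{proof}

\section{Band-limited kernels}

Let $L\ge1$. Call a smooth complex function $m$ on $[0,L]$ \emph{admissible} if $m(0)$ is real, $m(L)=0$, and $m,m',m''\ll1$. We extend it by zero to $t>L$. For $T\ge1$ let $g$ be the even function with
\[ g(t)=\frac{\im\,(e^{iTt}m(t))}{\pi t}\qquad(t>0), \]
and let $h$ be its transform. Define
\[ \Sigma_m(T)=\sum_nh(t_n)p_n,\qquad
S_m(T)=\sum_{\ell_\gamma>0}c_\gamma\frac{m(\ell_\gamma)\,e^{iT\ell_\gamma}}{\ell_\gamma\sqrt{\sinh\ell_\gamma}} . \]

\begin{prop}\label{explicit}
(Relative trace formula --- band-limited kernel) We have
\[ \Sigma_m(T)=m(0)\Big(\frac\ell\pi T+c_\chi\Big)+\frac\ell\pi\im m'(0)+\E_m(T), \]
where
\[ \E_m(T)=\sqrt{\frac2{\pi T}}\,\im\big(e^{i\pi/4}S_m(T)\big)+O\Big(\frac{L^2M}T\Big). \]
\end{prop}

\begin{proof}
The function $g$ is continuous, piecewise smooth and compactly supported, so $r^2h(r)$ is bounded on $\R$. By Corollary \ref{local} we may mollify $g$ and pass to the limit. Thus \eqref{rtf} holds for $g$, and $g(0)=(m(0)T+\im m'(0))/\pi$.

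For a smooth real function $\Phi$ on $[0,\infty)$ put
\[ \|\Phi\|=\|\Phi\|_{C^2[0,1]}+\int_1^L(|\Phi|+|\Phi'|)\,dt . \]
The function $(m(t)\Phi(t)-m(0)\Phi(0))/t$ has total variation $O(\|\Phi\|)$ on $(0,\infty)$ and vanishes at infinity. Since $\int_0^\infty t^{-1}\sin Tt\,dt=\pi/2$, an integration by parts gives
\begin{equation}\label{parts}
2\int_0^\infty g(t)\Phi(t)\,dt=m(0)\Phi(0)+O(\|\Phi\|/T).
\end{equation}

We apply \eqref{parts} three times. With $\Phi=\cosh(|r_n|t)-1$ it shows that $h(r_n)-h(t_n)\ll Le^{|r_n|L}/T$ when $\lambda_n<\frac14$. By Corollary \ref{local}, the left side of \eqref{rtf} is therefore $\Sigma_m(T)+O(L^2M/T)$. With $\Phi=W_\Id'$, and by \eqref{Wid}, it shows that $W_\Id'$ contributes $O(\ell/T)$. With $\Phi=W_\gamma'$, it shows that the exceptional terms together contribute $m(0)c_\chi+O(LM/T)$.

Now let $0<\ell_\gamma\le L$. Put $m_\gamma(s)=m(\ell_\gamma+s)/(\ell_\gamma+s)$, so that $m_\gamma,m_\gamma'\ll(1+s)^{-1}$. We integrate by parts, using Lemma \ref{regular} and the bound $\int_s^\infty e^{iTu}u^{-1/2}du\ll T^{-1}s^{-1/2}$. This gives
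\begin{align*}
\int_0^\infty e^{iTs}m_\gamma(s)E_\gamma(s)\,ds&\ll T^{-1}e^{L/2-\ell_\gamma},\\
\int_0^\infty e^{iTs}m_\gamma(s)s^{-1/2}\,ds&=m_\gamma(0)e^{i\pi/4}\sqrt{\pi/T}+O(T^{-1}).
\end{align*}
Hence
\[ 2\int_0^\infty gW_\gamma'\,dt=\sqrt{\frac2{\pi T}}\,\im\frac{m(\ell_\gamma)e^{i(T\ell_\gamma+\pi/4)}}{\ell_\gamma\sqrt{\sinh\ell_\gamma}}+O(T^{-1}e^{L/2-\ell_\gamma}). \]
Summing over $\gamma$ with \eqref{sums} completes the proof.
\end{proof}

\section{Refined estimates}

\subsection{A mean value estimate}
By \eqref{sums} we have the trivial bound $S_m\ll M$. The next lemma exhibits cancellation.

\begin{lem}\label{meanvalue}
For admissible $m$ and $T,H\ge1$,
\[ \int_T^{T+H}|S_m(t)|^2\,dt\ll L^2\ell^2H^2+L^6M^2\log2H . \]
\end{lem}

\begin{proof}
Since the nonzero $\ell_\gamma$ are $\gg1$, we can choose $\omega\ge0$ in $C_c^\infty(0,L+1)$, with $\omega^{(j)}\ll1$, that equals $1$ at each $\ell_\gamma\in(0,L]$. Put
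\[ S^+(t)=\sum_{\ell_\gamma>0}\frac{\omega(\ell_\gamma)}{\sqrt{\sinh\ell_\gamma}}\,e^{it\ell_\gamma}. \]
For $t\ge1$, apply Proposition \ref{explicit} with the trivial character, with $(t,L+1)$ in place of $(T,L)$, and with $m(s)=s\omega(s)/L$ and $m(s)=is\omega(s)/L$. In both cases $m(0)=m'(0)=0$, and $h(r)\ll(1+|r-t|)^{-2}$ for $r\ge0$. So $\Sigma_m(t)\ll\ell$ by Corollary \ref{local}, and we conclude that
\[ S^+(t)\ll L\ell\,t^{1/2}+L^3M\,t^{-1/2}\qquad(t\ge1). \]
For $|t|\le1$ we use $S^+\ll M$. Thus $\int_{-H}^H|S^+|^2$ satisfies the bound of the lemma.

The majorant principle \cite[Chapter 7, Theorem 3]{Mon} states that if $|a_j|\le A_j$ and the $x_j$ are real, then
\[ \int_{-H}^H\Big|\sum a_je^{itx_j}\Big|^2dt\le3\int_{-H}^H\Big|\sum A_je^{itx_j}\Big|^2dt . \]
The coefficients of $t\mapsto S_m(T+t)$ are bounded by a constant times those of $S^+$, and the lemma follows.
\end{proof}

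For the rest of this section, let $T$ be large, let $1\le H\le T$, and put
\begin{equation}\label{params}
\Lambda=\log(DTH),\qquad L=\Lambda-20\log\Lambda .
\end{equation}

\begin{prop}\label{errors}
Suppose that $\Lambda\ll T^{1/12}$ and that $m$ is admissible. Then
\[ \frac1H\int_T^{T+H}\E_m(t)^2\,dt\ll\ell^2\Lambda^{-5}. \]
If $H=1$, we also have $\E_m(T)\ll\ell\Lambda^{-6}$.
\end{prop}

\begin{proof}
Here $M=\ell(1+\sqrt{TH}\,\Lambda^{-10})$, so $L^2M/T\ll\ell\Lambda^{-8}$. If $H=1$, then $T^{-1/2}S_m\ll T^{-1/2}M\ll\ell\Lambda^{-6}$. In general, cover $[T,T+H]$ by $O(H/H_0)$ intervals of length $H_0=\max(1,H\Lambda^{-7})$. By Lemma \ref{meanvalue},
\[ \frac1{TH}\int_T^{T+H}|S_m|^2\,dt\ll\ell^2\Big(\frac{\Lambda^2H_0}T+\frac{\Lambda^7}{TH_0}+\frac{H}{\Lambda^{13}H_0}\Big)\ll\ell^2\Lambda^{-5}.\qedhere \]
\end{proof}

\subsection{Extremal functions}
Write $\hat f(u)=\int f(x)e^{-2\pi iux}dx$ and $\kappa=L/2\pi$. Suppose $f$ is real, even and integrable, and that $\hat f$ is supported in $[-1,1]$ and smooth on $[0,1]$. Put $f_1(x)=\int_0^xf$. With $u=t/L$, Fourier inversion shows that
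\begin{equation}\label{dict}
\begin{aligned}
m(t)&=\hat f(u)&&\text{gives}&h(r)&=f_1(\kappa(T-r))+f_1(\kappa(T+r)),\\
m(t)&=2\pi iu\hat f(u)&&\text{gives}&h(r)&=f(\kappa(T-r))+f(\kappa(T+r)).
\end{aligned}
\end{equation}
For fixed $f$, both choices of $m$ are admissible.

We will use the functions
\[ K(x)=\Big(\frac{\sin\pi x}{\pi x}\Big)^2,\qquad
V(x)=\frac{\sin^2\pi x}{\pi^2}\Big(\frac2x+\sum_{j\in\Z}\frac{\sgn j}{(x-j)^2}\Big),\qquad J=\frac12V'. \]
Recall that $\hat K(u)=(1-|u|)_+$. Vaaler \cite[Lemma 5 and Theorem 6]{Vaa} proves that
\begin{equation}\label{vaaler}
|V|\le1,\qquad|\sgn-V|\le K,\qquad\hat J(u)=\pi u(1-u)\cot\pi u+u\quad(0<u<1),
\end{equation}
and that $\hat J(u)=0$ for $|u|\ge1$.

For the mean square we also need
\[ G(x)=|x|-xV(x)\ge0,\qquad U(x)=\tfrac12(xV(x))''=2J(x)+xJ'(x). \]
For $x>0$ we have
\[ 1-V(x)=\frac{\sin^2\pi x}{\pi^2}\Big(\frac1{x^2}-\frac2x+2\sum_{j\ge1}\frac1{(x+j)^2}\Big). \]
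By Euler--Maclaurin summation, the bracket and its derivatives are $O(x^{-3})$ for $x\ge1$. So $G$, $G'$ and $U$ are $O((1+|x|)^{-2})$. The transform $\hat U=\hat J-u\hat J'$ is supported in $[-1,1]$ and smooth on $[0,1]$, and $\hat U(u)=1+\frac{\pi^2}3u^2+O(|u|^3)$. Since $-4\pi^2u^2\hat G=2-2\hat U$, it follows that
\begin{equation}\label{intG}
\int_\R G(x)\,dx=\frac16 .
\end{equation}

\subsection{The main result}

\begin{thm}\label{main}
Let $X$ be a compact hyperbolic surface, $C$ a primitive closed geodesic, and $\chi$ a character of $C$, satisfying \eqref{hyp}. Let $T\ge(\log D)^{12}$ exceed an absolute constant, let $1\le H\le T$, and put $\Lambda=\log(DTH)$. Then the following hold, with implied constants depending only on $\epsilon$.
\begin{enumerate}
\item[(i)] We have
\[ |R(T)|\le\frac\ell{\log(DT)}\Big(1+O\Big(\frac{\log\log(DT)}{\log(DT)}\Big)\Big). \]
\item[(ii)] For all $t\in[T,T+H]$ outside a set of measure $O(H/\Lambda)$,
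\[ |R(t)|\le\frac\ell\Lambda\Big(1+O\Big(\frac{\log\Lambda}\Lambda\Big)\Big). \]
\item[(iii)] We have
\[ \frac1H\int_T^{T+H}R(t)^2\,dt\le\frac{\ell^2}{3\Lambda^2}\Big(1+O\Big(\frac{\log\Lambda}\Lambda\Big)\Big). \]
\end{enumerate}
\end{thm}

\begin{proof}
We use the lower bound on $T$ only in the form $\Lambda\ll T^{1/12}$. Take $L$ as in \eqref{params}, and let
\[ m_\pm(t)=\hat J(u)\pm\pi iu(1-u),\qquad u=t/L . \]
By \eqref{dict} and \eqref{vaaler}, the corresponding functions $h_\pm$ at frequency $t$ satisfy $h_-\le\mathbf 1_{[-t,t]}\le h_+$ on $\R$. Hence $\Sigma_{m_-}\le N\le\Sigma_{m_+}$, and Proposition \ref{explicit} gives
\[ -\frac\ell L+\E_{m_-}(t)\le R(t)\le\frac\ell L+\E_{m_+}(t). \]
Now (i) follows from Proposition \ref{errors} with $H=1$. Part (ii) follows from the same proposition and Chebyshev's inequality, applied at the level $\ell\Lambda^{-2}$.

For (iii), let $\mu$ be the sum over $n$ of a mass $p_n$ at $t_n$ and a mass $p_n$ at $-t_n$. Every unit interval has measure $O(\ell)$ by Corollary \ref{local}. Since $\log(DT)\asymp\Lambda$, the proof of (i) shows that
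\begin{equation}\label{muI}
\mu(I)=\frac\ell\pi|I|+O(\ell/\Lambda)\qquad\text{for intervals }I\subset[T/2,3T].
\end{equation}
Consider the nonnegative function
\[ Q(t)=\frac1{2\kappa}\int_\R G(\kappa(t-r))\,d\mu(r). \]
By \eqref{muI} and the decay of $G$ and $G'$, we have $Q\ll\ell\Lambda^{-2}$ and $Q'\ll\ell\Lambda^{-1}$ on $[T,2T]$. Also, by \eqref{intG},
\begin{equation}\label{intQ}
\begin{aligned}
\int_T^{T+H}Q\,dt&=\frac1{2\kappa}\int_\R G(\kappa s)\,\mu([T-s,T+H-s])\,ds\\
&=\frac{\ell H}{12\pi\kappa^2}\big(1+O(\Lambda^{-1})\big).
\end{aligned}
\end{equation}
Here we used \eqref{muI} for $|s|\le T/2$, and the bound $O(\ell H)$ for the measure otherwise.

Let $m_1(t)=\hat U(u)$ and $m_2(t)=2\pi iu\hat U(u)$. Since $\frac12G'(x)=\frac12\sgn x-\int_0^xU$, the formulas \eqref{dict} and Proposition \ref{explicit} give, away from the points $t_n$,
\begin{equation}\label{Qprime}
Q'=N-\Sigma_{m_1}=R-\E_{m_1},\qquad\Sigma_{m_1}'=\kappa\Sigma_{m_2}=\frac\ell\pi+\kappa\E_{m_2}.
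\end{equation}
We integrate by parts and discard the term $-\int Q\,dN$, which is at most zero:
\begin{align*}
\int_T^{T+H}Q'^2\,dt&=O(\ell^2\Lambda^{-3})-\int_T^{T+H}Q\,dN+\int_T^{T+H}Q\,\Sigma_{m_1}'\,dt\\
&\le O(\ell^2\Lambda^{-3})+\frac\ell\pi\int_T^{T+H}Q\,dt+\kappa\int_T^{T+H}Q\,|\E_{m_2}|\,dt .
\end{align*}
The last term is $O(H\ell^2\Lambda^{-7/2})$ by Proposition \ref{errors}. As $12\pi^2\kappa^2=3L^2$, equation \eqref{intQ} now gives
\[ \frac1H\int_T^{T+H}Q'^2\,dt\le\frac{\ell^2}{3L^2}+O(\ell^2\Lambda^{-3}). \]
Finally $R=Q'+\E_{m_1}$ by \eqref{Qprime}, and $\E_{m_1}$ has root mean square $O(\ell\Lambda^{-5/2})$. This proves (iii).
\end{proof}

The case $H=T$ is \eqref{intro2} and \eqref{intro3}. It also gives a quantitative form of the nonvanishing statement in \cite[Corollary 1]{MMW}.

\begin{cor}
The number of distinct values $t_n\in[T,2T]$ with $P_\chi(\phi_n)\ne0$ is at least $(1-o(1))\,\frac{T}{2\pi}\log(DT^2)$.
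\end{cor}

\begin{proof}
Suppose these values cut $[T,2T]$ into $j$ intervals. On each of them $R$ is linear with slope $-\ell/\pi$. By convexity, the mean square of $R$ is at least $\frac1{12}(\ell T/\pi j)^2$. Compare this with \eqref{intro3}.
\end{proof}

\section{Surfaces with a large remainder}\label{sharpsec}

Fix $0<\eta<\frac12$. In this section $\chi$ is trivial and $T\to\infty$, and all estimates depend only on $\eta$. Let $k\ge1$ be an integer and $\ell_0>0$ a real number, both allowed to vary with $T$, such that
\begin{equation}\label{range}
T^{1/2+\eta}\le k/\ell_0\le T^{1/\eta}.
\end{equation}

\subsection{Opening a cusp}
Cutting the usual $4k$-gon along diagonals triangulates the closed surface of genus $k$ with one vertex and $4k-2$ triangles. Glue ideal triangles in this pattern, without shearing. The result develops onto the Farey tessellation. It is therefore a surface $X_1=\Gamma_1\bs\H$ of genus $k$ with one cusp, where $\Gamma_1$ is a torsion-free subgroup of $\PSL_2(\Z)$ of index $q=12k-6$. The cusp has width $q$, and the region $\{x+iy: x\in\R/q\Z,\ y>1\}$ embeds in $X_1$.

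Put
\[ Z=2q/\ell_0,\qquad Y=T^{\eta/2},\qquad u=\log(Z/y). \]
Fix a smooth $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Remove the region $y>Z$ from $X_1$, and on $1<y\le Z$ replace the metric by
\[ ds_1^2=du^2+\rho^2dx^2,\qquad\rho=\frac1y\Big(1+\beta\Big(\frac y{2Y}\Big)\frac{y^2}{Z^2}\Big). \]
Nothing changes for $y\le2Y$, while $\rho=\frac2Z\cosh u$ for $y\ge4Y$. Doubling along the circle $C=\{u=0\}$ thus gives a closed surface $X$ of genus $2k$ with a smooth metric $ds_1^2$. Its curvature $\mathcal K$ equals $-1$ except where $2Y\le y\le4Y$. There
\[ \mathcal K=-\rho_{uu}/\rho=-1+O(Y^2/Z^2)=-1+O(T^{-1-\eta}). \]
We equip $X$ with the hyperbolic metric $e^{2v}ds_1^2$ in this conformal class.

\begin{lem}\label{surface}
We have $v\ll T^{-1-\eta}$. The curve $C$ is a simple closed geodesic with $\ell\sim\ell_0$ and $D\sim Z^2$. The systole of $X$ is at least $(1-o(1))\min(1,\ell_0)$.
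\end{lem}

\begin{proof}
Let $\Delta_1$ be the nonnegative Laplacian of $ds_1^2$. Then $e^{2v}=-\mathcal K-\Delta_1v$, and evaluating at the maximum and minimum of $v$ gives the first claim. By uniqueness of $v$, the reflection in $C$ remains an isometry. So $C$ is a geodesic.

It now suffices to measure lengths in $ds_1^2$. The length of $C$ is $2q/Z=\ell_0$. An arc from $C$ to $C$ that is not homotopic into $C$ must leave the annulus $\{y>1\}$, so it has length at least $2\log Z$. The image of the segment from $iZ$ to $i/Z$ is such an arc, of exactly this length. Hence $D\sim Z^2$.

An essential loop inside the annulus has length at least $q\min\rho=\ell_0$. Any other essential loop of length less than $1$ would lie in a copy of $X_1\setminus\{y\ge e\}$. This is impossible. Hyperbolic elements of $\PSL_2(\Z)$ have translation length greater than $1$, and a loop around the cusp in that region has length at least $2\arsinh(q/2e)>1$.
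\end{proof}

In particular \eqref{hyp} holds with $\epsilon=1$, and $c_\chi=0$. From now on
\[ \Lambda=\log(DT^2)\sim2\log(ZT)\asymp\log T . \]

\subsection{Eisenstein series}
Let $t\in[T,2T]$ and $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, and let $\theta(t)$ be a continuous argument of $\xi(1+2it)$. Let $E$ be $e^{i\theta(t)}$ times the Eisenstein series of $\PSL_2(\Z)$ at $s=\frac12+it$. It has eigenvalue $\lambda=\frac14+t^2$, and by \cite[Chapter 3]{Iwa},
\begin{gather*}
E(z)=2\sqrt y\cos(t\log y+\theta(t))+E^*(z),\\
E^*(z)=\frac{4\sqrt y}{|\xi(1+2it)|}\sum_{j\ge1}\Big(\sum_{ab=j}(a/b)^{it}\Big)K_{it}(2\pi jy)\cos(2\pi jx).
\end{gather*}
Let $E^Y$ be the function on the standard fundamental domain that equals $E$ for $y\le Y$ and $E^*$ for $y>Y$. The Maass--Selberg relation \cite[Chapter 6]{Iwa} reads
\begin{equation}\label{MS}
\|E^Y\|^2=2\log Y+2\theta'(t)+O(1/t).
\end{equation}
On the line $\re s=1$, both $\zeta'/\zeta$ and $1/\zeta$ are $O(\log t/\log\log t)$ \cite[Theorem 5.17]{Tit}. With Stirling's formula this gives
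\begin{equation}\label{theta}
\theta'(t)\sim\log T,\qquad|\xi(1+2it)|^{-2}\ll e^{\pi t}\log^2T .
\end{equation}

\begin{lem}\label{tail}
We have $\displaystyle\int_{Y/2}^\infty\int_0^1|E^*|^2\,\frac{dx\,dy}{y^2}\ll T^{-\eta/3}$.
\end{lem}

\begin{proof}
Put $\sigma=1+\eta/10$. The divisor function satisfies $\sum_{j\le z}d(j)^2\ll z^\sigma$ for all $z>0$. By Parseval's identity, the integral is
\[ \ll\frac1{|\xi(1+2it)|^2}\int_0^\infty K_{it}(w)^2\sum_{j\le w/\pi Y}d(j)^2\,\frac{dw}w
\ll\frac{Y^{-\sigma}}{|\xi(1+2it)|^2}\int_0^\infty K_{it}(w)^2w^{\sigma-1}dw . \]
The last integral equals $2^{\sigma-3}\Gamma(\sigma/2)^2|\Gamma(\sigma/2+it)|^2/\Gamma(\sigma)$, which is $O(t^{\sigma-1}e^{-\pi t})$. Now use \eqref{theta} and $Y=T^{\eta/2}$.
\end{proof}

Let $\mathcal T$ be the set of $t\in[T,2T]$ such that
\[ t\log Z+\theta(t)\in\pi\Z . \]
By \eqref{theta}, the left side has derivative $\sim\Lambda/2$. So consecutive points of $\mathcal T$ are $(2\pi+o(1))/\Lambda$ apart, and $\#\mathcal T\sim T\Lambda/2\pi$.

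\begin{prop}\label{cluster}
Uniformly for $t\in\mathcal T$,
\[ \sum_{|t_n-t|\le T^{-\eta/12}}p_n\ge(2-o(1))\frac\ell\Lambda . \]
\end{prop}

\begin{proof}
We define a function $\psi$ on $X$, even under the reflection in $C$. On each half it is the pullback of $E$ outside the region $y>Y$, and for $1<y\le Z$ it is
\[ \psi=2\rho^{-1/2}\cos(t\log y+\theta(t))+(1-\beta(y/Y))E^* . \]
The two definitions agree for $1<y\le Y$. Because $t\in\mathcal T$, the first term equals $\pm2\rho^{-1/2}\cos tu$. Hence $\psi$ is smooth across $C$, where it is constant with $\psi^2=2Z$.

By Lemma \ref{surface}, the $L^2$ norms for the two metrics agree up to a factor $1+o(1)$. For $ds_1^2$, the first term has squared norm $2q\log(Z/Y)+O(q)$ on each copy of $Y\le y\le Z$. Together with \eqref{MS} and Lemma \ref{tail}, this gives
\[ \|\psi\|^2\sim4q(\log Z+\theta'(t))\sim2q\Lambda . \]
Since $|\int_C\psi|^2=2Z\ell^2\sim4q\ell$, we find
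\begin{equation}\label{ratio}
\Big|\int_C\psi\Big|^2\sim\frac{2\ell}\Lambda\,\|\psi\|^2 .
\end{equation}

Next we show that $\psi$ is a quasimode. For the first term,
\[ (\Delta_1-\lambda)(\rho^{-1/2}\cos tu)=\Big(\frac{(\sqrt\rho)_{uu}}{\sqrt\rho}-\frac14\Big)\rho^{-1/2}\cos tu, \]
and the factor in parentheses is bounded. The second term is supported where the metric is unchanged. Applying $\Delta_1-\lambda$ to it gives a function supported in $Y\le y\le2Y$ and of size $O(|E^*|+|\nabla E^*|)$. Pair the equation $\Delta E^*=\lambda E^*$ in the cusp with $E^*$ times the square of a cutoff supported in $Y/2\le y\le4Y$. By Lemma \ref{tail}, this bounds the squared norm of $\nabla E^*$ on $Y\le y\le2Y$ by $O(qT^{2-\eta/3})$. Finally, the hyperbolic Laplacian of $X$ is $\Delta=e^{-2v}\Delta_1$, and $\lambda(e^{-2v}-1)\ll T^{1-\eta}$. Altogether,
\begin{equation}\label{quasi}
\|(\Delta-\lambda)\psi\|^2\ll T^{2-\eta/3}\|\psi\|^2 .
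\end{equation}

Expand $\psi=\sum a_n\phi_n$; the series converges uniformly since $\psi$ is smooth. Put $w=T^{-\eta/12}$, and note that $|\lambda_n-\lambda|\ge T|t_n-t|$. By Cauchy--Schwarz, \eqref{quasi} and Corollary \ref{local},
\[ \Big|\sum_{|t_n-t|>w}a_n\int_C\phi_n\Big|^2\le\|(\Delta-\lambda)\psi\|^2\sum_{|t_n-t|>w}\frac{p_n}{T^2|t_n-t|^2}\ll\ell\,T^{-\eta/6}\|\psi\|^2 . \]
This is negligible compared with \eqref{ratio}. The remaining terms of $\int_C\psi$ sum to at most $\|\psi\|\big(\sum_{|t_n-t|\le w}p_n\big)^{1/2}$ in absolute value, and the proposition follows.
\end{proof}

\subsection{Sharpness of the constants}

\begin{thm}\label{sharp}
Fix $0<\eta<\frac12$, let $T\to\infty$, and let $k$ and $\ell_0$ satisfy \eqref{range}. There is a compact hyperbolic surface of genus $2k$ and systole at least $(1-o(1))\min(1,\ell_0)$, with a simple closed geodesic having $\ell\sim\ell_0$ and $D\asymp(k/\ell_0)^2$, such that for the trivial character
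\[ \frac1T\int_T^{2T}R(t)^2\,dt\sim\frac{\ell^2}{3\log^2(DT^2)} . \]
Moreover, for each fixed $0<\alpha<1$, the inequality $|R(t)|>\alpha\ell/\log(DT^2)$ holds on a subset of $[T,2T]$ of measure at least $\big(\frac{1-\alpha}2-o(1)\big)T$.
\end{thm}

\begin{proof}
Take the surface of Lemma \ref{surface}. For $t\in\mathcal T$ and $T^{-\eta/12}<s\le1$, Proposition \ref{cluster} gives
\[ R(t+s)-R(t-s)\ge\frac{2\ell}\Lambda\Big(1-\frac{\Lambda s}\pi-o(1)\Big). \]
The intervals of radius $(1-o(1))\pi/\Lambda$ about the points of $\mathcal T$ are disjoint, and all but at most two of them lie in $[T,2T]$. Also $T^{-\eta/12}=o(1/\Lambda)$. Using $a^2+b^2\ge\frac12(a-b)^2$, we obtain
\[ \int_T^{2T}R^2\,dt\ge(1-o(1))\,\frac{T\Lambda}{2\pi}\cdot\frac{2\ell^2}{\Lambda^2}\int_0^{\pi/\Lambda}\Big(1-\frac{\Lambda s}\pi\Big)^2ds=(1-o(1))\frac{T\ell^2}{3\Lambda^2}. \]
The matching upper bound is Theorem \ref{main}(iii) with $H=T$.

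Similarly, if $T^{-\eta/12}<s<(1-\alpha-o(1))\pi/\Lambda$, then at least one of $|R(t\pm s)|$ exceeds $\alpha\ell/\Lambda$. Summing over $t\in\mathcal T$ proves the last assertion.
\end{proof}

The choice $k=1$, $\ell_0=T^{-1/2-\eta}$ gives surfaces of genus $2$. The choice $k=\lceil T^{1/2+\eta}\rceil$, $\ell_0=1$ gives surfaces with injectivity radius at least $\frac12-o(1)$. In both cases the root mean square of $R$ on $[T,2T]$ is asymptotic to $\ell/(\sqrt3\,(3+2\eta)\log T)$.

\end{document}
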